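\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\cov}{cov}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\Lcal}{{\mathcal L}}
\newcommand{\Ncal}{{\mathcal N}}
\newcommand{\Pcal}{{\mathcal P}}
\newcommand{\p}{\partial}
\newcommand{\x}{{x_0}}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]

\begin{document}

\title[Algebras of distributions]
{Algebras of distributions related to natural star products on symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
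Karabegov attached an algebra of formal distributions to a star product with separation of variables and expressed the traces of products in this algebra through formal Calabi functions. We determine which natural star products on symplectic manifolds have Calabi functions and which have an algebra of distributions, and we prove the trace formula whenever the algebra exists. The formula applies to the Berezin and Berezin-Toeplitz star products given by the Bochner Laplacian on any compact prequantized symplectic manifold.
\end{abstract}

\maketitle

\section{Introduction}

In Berezin's quantization \cite{Ber} a point $x$ of a phase space $M$ is represented by a rank one projector $\rho_x$ on a Hilbert space, and an operator $A$ by its covariant symbol $x\mapsto\tr(A\rho_x)$. The semiclassical expansion of the composition of symbols is a star product \cite{BFFLS}. This is an associative product
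\[
f\star g=fg+\nu C_1(f,g)+\nu^2C_2(f,g)+\ldots
\]
on $C^\infty(M)[[\nu]]$ with unit $1$, where the operators $C_r$ are bidifferential and $C_1(f,g)-C_1(g,f)$ is the Poisson bracket (we allow a nonzero constant factor). It is called natural \cite{GR} if $C_r$ has order at most $r$ in each argument. Then $C_1(f,g)=K^{ab}\p_af\,\p_bg$ for a tensor $K$.

The Hilbert space disappears in the semiclassical expansion, and one may ask which of its features the star product remembers. Two such features are the algebra spanned by the derivatives of $\rho_x$ at a point $\x$ and the cyclic functions $\tr(\rho_{x_1}\cdots\rho_{x_l})$ (see, e.g., \cite{BS}).

Karabegov \cite{K19} recovered both for a star product with separation of variables on a pseudo-K\"ahler manifold. He defined a product $\bullet$ on the space $\Ncal$ of natural distributions supported at $\x$. His main result, \cite[Theorem 7.2]{K19}, is the formula
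\begin{equation}\label{E:intro}
\langle u_1\bullet\ldots\bullet u_l,1\rangle=\langle u_1\otimes\ldots\otimes u_l,\exp G^{(l)}\rangle .
\end{equation}
Here $G^{(l)}$ is the cyclic Calabi function of a formal potential $\Phi$ of the classifying form \cite{K96} of the star product,
\begin{equation}\label{E:calabi}
G^{(l)}=\sum_{i\in\Z/l\Z}\big(\Phi(z_i,\bar z_{i+1})-\Phi(z_i,\bar z_i)\big).
\end{equation}
The same functions are the phases of the formal oscillatory integrals studied in \cite{KS} and \cite{K18}. The definitions of both sides of (\ref{E:intro}) use an integrable complex structure. Karabegov stated the expectation that Calabi functions and a formula like (\ref{E:intro}) exist for the Berezin and Berezin-Toeplitz star products on general symplectic manifolds.

The closest later work known to us is \cite{K21}. There Karabegov builds a local symplectic groupoid from two transversal fields of real Lagrangian submanifolds, and shows that its manifold of $l$-cycles is generated by a cyclic Calabi function. That result is semiclassical, and corresponds to the leading order in $\nu$ of the theory below.

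In this paper we define $G^{(l)}$ without any complex structure, by the equations
\begin{equation}\label{E:system}
\big(L_f^{[i]}-R_f^{[i+1]}\big)\exp G^{(l)}=0\quad\mbox{for all } f \mbox{ and } i\in\Z/l\Z .
\end{equation}
Here $L_fg=f\star g=R_gf$, and $N^{[i]}$ is the operator $N$ acting on the $i$-th factor of $M^l$. These equations quantize the equations of an $l$-cycle. We show that for a natural star product on a symplectic manifold they are solvable if and only if $\det(K-\zeta K^t)\neq0$ whenever $\zeta^l=1$.

Our main result, Theorem \ref{T:main}, says that $\Ncal$ carries a product compatible with $\star$ if and only if $\star$ satisfies a semiclassical condition, a formal complex version of the one in \cite{K21}. We call such star products polarized. The product on $\Ncal$ is then unique and associative, and (\ref{E:intro}) holds for all $l$, with a suitable additive constant in $G^{(l)}$. We also find exactly when the construction of \cite{K19} works without change. We call such star products pure, and show that they exist in every equivalence class on every symplectic manifold. Finally, we confirm the expectation of \cite{K19} for the quantization by the renormalized Bochner Laplacian: its Berezin star product is pure, and its Berezin-Toeplitz star product is polarized.

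Section \ref{S:phase} contains preliminaries on formal phases. In Section \ref{S:calabi} we construct the Calabi functions, and in Section \ref{S:foi} we identify them with phases of formal oscillatory integrals. Section \ref{S:alg} contains the main theorem. Pure star products are the subject of Section \ref{S:pure}, and Berezin-Toeplitz quantization is treated in Section \ref{S:bt}.

\section{Natural operators and formal phases}\label{S:phase}

Let $x^1,\ldots,x^d$ be coordinates centered at a point $\x$ of a manifold, let $\delta$ be the Dirac distribution at $\x$, and set $p_a=\nu\p_a$. A formal differential operator, or a formal distribution supported at $\x$, is natural if its coefficient of $\nu^r$ has order at most $r$ for every $r\geq0$. The formal jets of functions, the jets of natural operators, and the natural distributions at $\x$ form the spaces
\[
\F=\C[[\nu,x]],\qquad \D=\C[[\nu,x,p]],\qquad \Ncal=\delta\circ\D=\delta\circ\C[[\nu,p]].
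\]
The symbol homomorphism $\sigma:\D\to\C[[x,\xi]]$ sends $p_a$ to $\xi_a$ and has kernel $\nu\D$.

We give $x^a$ and $p_a$ degree $1$, $\nu$ degree $2$, and $\delta$ degree $0$. In each of these spaces, and in $\C[[\nu]]$, we denote by $F_r$ the subspace of series whose terms have degree at least $r$. Linear and multilinear mappings are taken over $\C[[\nu]]$. Such a mapping is {\it filtered} if it does not decrease the total degree. A filtered multilinear mapping extends to the completed tensor product. The products, actions, and pairings between $\F,\D,\Ncal$ are filtered.

We use successive approximation in two forms. A linear mapping between such spaces which is onto modulo $\nu$ is onto. A filtered mapping which is onto on the associated graded spaces maps $F_r$ onto $F_r$.

A filtered functional $u:\F\to\C[[\nu]]$ has the expansion
\begin{equation}\label{E:taylor}
u=\sum_\gamma\frac{\langle u,x^\gamma\rangle}{\gamma!\,\nu^{|\gamma|}}\,\delta\circ p^\gamma .
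\end{equation}
In particular, $u\in\Ncal$ lies in $F_r$ if and only if $\langle u,F_j\rangle\subset F_{j+r}$ for all~$j$.

A {\it phase} is an element $\varphi=\nu^{-1}\varphi_{-1}+\varphi_0+\ldots$ of $\nu^{-1}F_2\F$. Thus $\x$ is a critical point of $\varphi_{-1}$, possibly degenerate, and $\varphi_{-1}(\x)=0$. The substitution $p_a\mapsto p_a+\nu\p_a\varphi$ defines a filtered automorphism $N\mapsto e^{-\varphi}Ne^\varphi$ of $\D$. Hence $\D$ acts on $\F e^\varphi$, and we set
\[
\langle\delta\circ N,e^\varphi\rangle:=(Ne^\varphi)(\x).
\]
This filtered functional on $\Ncal$ is written $\langle u\circ e^\varphi,1\rangle$ in \cite{K19}. It gives the Taylor coefficients of $e^\varphi$, so it determines $d\varphi$. Let $I_\varphi\subset\D$ be the annihilator of $e^\varphi$. It is a closed left ideal, and $\nu N\in I_\varphi$ implies $N\in I_\varphi$. The next lemma is essentially \cite[Theorem 7.1]{K19}.

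\begin{lemma}\label{L:unique}
The left ideal $I_\varphi$ is generated by the operators $p_a-\nu\p_a\varphi$, and $\D=\F\oplus I_\varphi$. If $\varphi(\x)=0$ and a functional $S:\Ncal\to\C[[\nu]]$ vanishes on $\delta\circ I_\varphi$, then $S(u)=S(\delta)\langle u,e^\varphi\rangle$.
\end{lemma}
\begin{proof}
Conjugation by $e^\varphi$ reduces the first statement to the evident case $\varphi=0$. If $u=\delta\circ N$ and $N\in f+I_\varphi$ with $f\in\F$, then $S(u)=f(\x)S(\delta)$ and $\langle u,e^\varphi\rangle=f(\x)$.
\end{proof}

The following lemma is a formal version of the familiar local description of simple holonomic modules on a Lagrangian manifold (cf.\ \cite{KaS}).

\begin{lemma}\label{L:wkb}
Let $I$ be the left ideal generated by $A_1,\ldots,A_d\in F_1\D$. Assume that $[A_j,A_k]\in\nu I$ for all $j,k$, and that the matrix $\p\sigma(A_j)/\p\xi_a$ is invertible at the origin. Then $I=I_\varphi$ for a unique phase $\varphi$ with $\varphi(\x)=0$.
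\end{lemma}
\begin{proof}
The $x^a$ and the $\sigma(A_j)$ together are formal coordinates. Hence $\C[[x,\xi]]=\C[[x]]\oplus\sigma(I)$, and therefore $\D=\F+I$.

Suppose that $\sum C_jA_j\in\nu\D$. Since the $\sigma(A_j)$ form a regular sequence, we can write $C_j=\sum_kC_{jk}A_k+\nu C_j'$ with $C_{jk}=-C_{kj}$. Then
\[
\sum_jC_jA_j=\sum_{j<k}C_{jk}[A_k,A_j]+\nu\sum_jC'_jA_j\in\nu I .
\]
Thus $I\cap\nu\D=\nu I$. An element of $I\cap\F$ has zero symbol, so it lies in $\nu(I\cap\F)$. Iterating, we get $I\cap\F=0$.

Choose $g_a\in\F$ with $p_a-g_a\in I$. Then $g_a\in F_1$, and
\[
\nu(\p_bg_a-\p_ag_b)=[p_a-g_a,p_b-g_b]\in I\cap\F=0.
\]
Hence $g_a=\nu\p_a\varphi$ for a unique phase with $\varphi(\x)=0$. We have $I_\varphi\subset I$, and both ideals are complementary to $\F$, so they coincide. Uniqueness follows because $I$ determines the $g_a$.
\end{proof}

Let $\varphi$ be a phase such that the Hessian of $\varphi_{-1}$ at $\x$ is nondegenerate, and let $\rho=e^h\,dx$, $h\in\F$, be a formal density. A formal distribution $\Lambda=\delta+\nu\Lambda_1+\ldots$ supported at $\x$ is a {\it formal oscillatory integral} (FOI) associated with $(\varphi,\rho)$ if
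\begin{equation}\label{E:foi}
\Lambda\big(p_af+\nu\p_a(\varphi+h)f\big)=0\quad\mbox{for all } f\in\F\mbox{ and all } a .
\end{equation}
By \cite{K18}, $\Lambda$ and $\rho$ determine $\varphi$ up to an additive formal constant.

Suppose that (\ref{E:foi}) holds for some phase, not assumed nondegenerate, and that $\Lambda_1$ has order at most $2$. The coefficient of $\nu$ in (\ref{E:foi}) with $f=x^b$ gives
\begin{equation}\label{E:hess}
\sum_c\p_a\p_c\varphi_{-1}(\x)\,\Lambda_1(x^cx^b)=-\delta_a^b .
\end{equation}
So both matrices on the left are invertible.

\section{The Calabi functions of a natural star product}\label{S:calabi}

Let $\star$ be a natural star product on a symplectic manifold $M$ of dimension $2m$. Fix $\x\in M$, and write $K$ for the matrix $K^{ab}(\x)$. The matrix $\Omega=K-K^t$ is invertible. By naturality, $f\mapsto L_f$ and $f\mapsto R_f$ are filtered mappings from $\F$ to $\D$, and
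\begin{equation}\label{E:linear}
L_{x^a}\equiv x^a+K^{ab}p_b,\qquad R_{x^a}\equiv x^a+K^{ba}p_b\pmod{F_2}.
\end{equation}
The right-hand sides span the elements of degree one. Hence the operators $L_f$ and $R_f$ topologically generate $\D$.

Denote by $\F^{(l)},\D^{(l)},\Ncal^{(l)}$ the spaces of Section \ref{S:phase} for the point $(\x,\ldots,\x)$ of $M^l$, and set
\[
A_{i,f}:=L_f^{[i]}-R_f^{[i+1]}\in\D^{(l)},\qquad i\in\Z/l\Z,\ f\in\F .
\]

\begin{definition}
A functional $S:\Ncal^{(l)}\to\C[[\nu]]$ is balanced if it is filtered and $S(u\circ A_{i,f})=0$ for all $u,i,f$. The star product is $l$-regular at $\x$ if $\det(K-\zeta K^t)\neq0$ for every $\zeta\in\C$ with $\zeta^l=1$.
\end{definition}

\begin{theorem}\label{T:calabi}
For each $l\geq1$ the following conditions are equivalent:
\begin{enumerate}[(i)]
\item $\star$ is $l$-regular at $\x$;
\item there is a phase $G^{(l)}$ which vanishes at $(\x,\ldots,\x)$ and satisfies (\ref{E:system});
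\item there is a balanced functional $S_l$ with $S_l(\delta^{\otimes l})=1$.
\end{enumerate}
If they hold, then $G^{(l)}$ is unique and cyclically invariant, $S_l(u)=\langle u,\exp G^{(l)}\rangle$, and every balanced functional is a multiple of $S_l$.
\end{theorem}
\begin{proof}
Let $I$ be the left ideal generated by the $2ml$ operators $A_{i,x^a}$. We have $A_{i,1}=0$ and
\[
A_{i,f\star g}=L_f^{[i]}A_{i,g}+R_g^{[i+1]}A_{i,f}.
\]
So if $f$ is a star product of $r$ coordinates, then $A_{i,f}=\sum_aC_aA_{i,x^a}$ with $C_a\in F_{r-1}$. Every element of $\F$ is a convergent series of such products with coefficients in $\C[[\nu]]$. Hence $A_{i,f}\in I$ for all $f$. Left and right multiplications commute, and so
\[
[A_{i,f},A_{j,g}]=\delta_{ij}A_{i,\,f\star g-g\star f}\in\nu I .
\]
By (\ref{E:linear}), the linear parts of the symbols of the generators are the components of the vectors
\begin{equation}\label{E:circ}
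x_i-x_{i+1}+K\xi_i-K^t\xi_{i+1}.
\end{equation}
The matrix of the coefficients of $\xi$ is block circulant, with determinant $\prod_{\zeta^l=1}\det(K-\zeta K^t)$.

Assume (i). Lemma \ref{L:wkb} gives a phase $G^{(l)}$ with $I=I_{G^{(l)}}$, which proves (ii). If $G$ is another phase as in (ii), then $I\subset I_G$. Both ideals are complementary to $\F^{(l)}$, so they are equal and $G=G^{(l)}$. Uniqueness implies cyclic invariance. The statements on balanced functionals follow from Lemma \ref{L:unique}.

If (ii) holds, then $u\mapsto\langle u,\exp G^{(l)}\rangle$ satisfies (iii).

Suppose that (i) fails. Then there are row vectors $c_i$, not all zero, with $c_iK=c_{i-1}K^t$ for all $i$. They are not all equal, because $\Omega$ is invertible. Modulo $F_2$, the operator $A=\sum c_{i,a}A_{i,x^a}$ is therefore the nonzero linear function $\sum(c_i-c_{i-1})x_i$. For a suitable linear combination $p$ of the $p_a^{[i]}$ we get
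\[
\delta^{\otimes l}\circ p\circ A\equiv\nu\,\delta^{\otimes l}\pmod{F_3}.
\]
Any balanced $S$ thus satisfies $\nu S(\delta^{\otimes l})\in F_3=\nu^2\C[[\nu]]$, and (iii) fails.
\end{proof}

We call $G^{(l)}$ the {\it $l$-point Calabi function of $\star$ at $\x$}. Note that $G^{(1)}=0$.

\medskip

{\it Example.} Let $\star$ be a star product with separation of variables with potential $\Phi$. This means that $L_a=a$ for holomorphic $a$, $R_b=b$ for antiholomorphic $b$, and
\[
L_{\p\Phi/\p z^k}=\frac{\p\Phi}{\p z^k}+\frac{\p}{\p z^k},\qquad
R_{\p\Phi/\p\bar z^k}=\frac{\p\Phi}{\p\bar z^k}+\frac{\p}{\p\bar z^k}.
\]
It is $l$-regular for all $l$ (see Lemma \ref{L:polreg}). Modulo $I$ we have $L^{[i]}_{ab}\equiv a(z_i)b(\bar z_{i+1})$, and hence $L_f^{[i]}\equiv R_f^{[i+1]}\equiv f(z_i,\bar z_{i+1})$ for every $f$. Taking $f=\nu\,\p\Phi/\p z^k$ and $f=\nu\,\p\Phi/\p\bar z^k$, we find all first derivatives of $G^{(l)}$ and recover (\ref{E:calabi}).

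If instead $K^t=-K$, as for Fedosov's star products \cite{F}, then $G^{(l)}$ exists exactly for odd $l$.

\medskip

It was shown in \cite{K19} that a star product with separation of variables determines its Calabi functions. The converse holds in general.

\begin{proposition}
Let two natural star products $\star$ and $\tilde\star$ be $l$-regular at $\x$ for some $l\geq3$. If they have the same function $G^{(l)}$, then they coincide on $\F$.
\end{proposition}
\begin{proof}
Let $I=I_{G^{(l)}}$ and $\mathfrak a=\{N\in\D\mid N^{[1]}\in I\}$. This is a proper closed left ideal, stable under division by $\nu$. Taking commutators with $A_{1,f}$ and $A_{l,f}$, we see that $\mathfrak a$ is stable under $\ad L_f$ and $\ad R_f$. Hence it is a two-sided ideal. It is then stable under $\nu^{-1}\ad x^a$ and $\nu^{-1}\ad p_a$, which act on symbols as partial derivatives. If $\mathfrak a$ were nonzero, it would contain an element whose symbol has a nonzero constant term. Such an element is invertible, so $\mathfrak a=0$.

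Since $l\geq3$, we have $[L_f,\tilde R_g]^{[1]}=-[A_{1,f},\tilde A_{l,g}]\in I$. Hence $[L_f,\tilde R_g]=0$. Applying this to $1$ gives $f\star g=f\,\tilde\star\,g$.
\end{proof}

\begin{lemma}\label{L:nondeg}
Let $\star$ be $2$-regular at $\x$. If $v\in\Ncal$ and $S_2(v\otimes u)=0$ for all $u\in\Ncal$, then $v=0$.
\end{lemma}
\begin{proof}
Such elements $v$ form a closed subspace, stable under division by $\nu$ and under composition with $L_f$ and $R_f$. It is thus a $\D$-submodule of $\Ncal\cong\C[[\nu,p]]$. Composition with $x^a$ acts as $\nu\,\p/\p p_a$. If this submodule were nonzero, it would contain an invertible series, and hence $\delta$. But $S_2(\delta\otimes\delta)=1$.
\end{proof}

We will also need to vary the point $\x$. For an open set $U\subset M$, let $C^\infty(U^l,U)$ be the algebra of jets of infinite order along the diagonal of $U^l$. Its elements are determined by their jets at the diagonal points. If $U$ is a chart, we label the coordinates on $U^l$ by an index $\kappa$.

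\begin{lemma}\label{L:smooth}
Let $\star$ be $l$-regular at all points of a chart $U$. There are $g_\kappa\in C^\infty(U^l,U)[[\nu]]$ and natural operators $C_\kappa^{ia}$ with coefficients in $C^\infty(U^l,U)$ such that
\[
p_\kappa-g_\kappa=\sum_{i,a}C^{ia}_\kappa A_{i,x^a}.
\]
For every $x\in U$, the jet of $g_\kappa$ at $(x,\ldots,x)$ is $\nu\p_\kappa G^{(l)}$, where $G^{(l)}$ is the Calabi function at $x$.
\end{lemma}
\begin{proof}
The symbols of the $A_{i,x^a}$ are power series in $x_2-x_1,\ldots,x_l-x_1$ and $\xi$ with coefficients in $C^\infty(U)$. They have no constant terms, and the matrix of the coefficients of $\xi$ is invertible over $C^\infty(U)$. So they can replace the $\xi$ as formal variables, and successive approximation in $\nu$ gives the identity. The last statement follows from Lemma \ref{L:unique} by taking jets.
\end{proof}

\section{Formal oscillatory integrals}\label{S:foi}

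Any star product on a symplectic manifold has a formal trace density $\mu=\mu_0+\nu\mu_1+\ldots$ with nowhere vanishing $\mu_0$ (see \cite{GR2}). Integration by parts shows that there is a unique formal differential operator $B=1+\nu B_1+\ldots$ such that
\begin{equation}\label{E:B}
\int Bf\star g\ \mu=\int fg\ \mu
\end{equation}
for all $f$ and all compactly supported $g$. Clearly $B1=1$. By analogy with the case of separation of variables, we call $B$ the {\it formal Berezin transform}, and $f\star'g:=B^{-1}(Bf\star Bg)$ the {\it dual star product}.

Let $N^\dagger$ be the transpose of an operator $N$ with respect to $\mu$. We have
\begin{equation}\label{E:dagger}
Bf\star h=B(L_h^\dagger f),\qquad h\star Bf=B(R_h^\dagger f).
\end{equation}
Indeed, multiply these equalities by $g$ on the right and integrate. Both sides of the first give $\int f\,(h\star g)\,\mu$, and both sides of the second give $\int f\,(g\star h)\,\mu$. The multiplication operators of $\star'$ are therefore
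\begin{equation}\label{E:dual}
L'_f=R_{Bf}^\dagger,\qquad R'_f=L_{Bf}^\dagger .
\end{equation}
Transposition preserves natural operators and replaces $\xi$ by $-\xi$ in their symbols. Hence {\it $\star$ is natural if and only if $\star'$ is natural.}

For star products with separation of variables, the phase in the next theorem was found in \cite{KS} and \cite{K18}. A general criterion for a formal distribution to be a FOI is given in \cite{K20}.

\begin{theorem}\label{T:foi}
Let $\star$ be a natural star product on a symplectic manifold and let $l\geq1$. The distribution
\[
\Lambda(f_1\otimes\ldots\otimes f_l)=(Bf_1\star\ldots\star Bf_l)(\x)
\]
is a FOI if and only if $\star$ is $(l+1)$-regular at $\x$. In this case it is associated with the pair $\big(G^{(l+1)}(\x,x_1,\ldots,x_l),\mu^{\otimes l}\big)$.
\end{theorem}
\begin{proof}
By (\ref{E:B}), $B_1$ is the sum of $K^{ab}\p_a\p_b$ and a vector field. Thus $\Lambda_1$ has order at most $2$. The $(i,j)$ block of the matrix $\Lambda_1(x_i^ax_j^b)$ is $K+K^t$ for $i=j$, $K$ for $i<j$, and $K^t$ for $i>j$. Multiplying the blocks by $\Omega^{-1}$, we obtain the commuting blocks $P+Q$, $P$, and $Q$, where $P=K\Omega^{-1}$ and $Q=P-1$.

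For scalar $P$ and $Q$ the determinant of such a matrix is $(P^{l+1}-Q^{l+1})/(P-Q)$. To see this, add $c$ to all entries. The determinant is an affine function of $c$, equal to $Q^l$ at $c=-P$ and to $P^l$ at $c=-Q$. Hence our block matrix has determinant
\[
\det(P^{l+1}-Q^{l+1})=\prod_{\zeta^{l+1}=1}\det(P-\zeta Q).
\]
If $\Lambda$ is a FOI, this is nonzero by (\ref{E:hess}), so $\star$ is $(l+1)$-regular.

Conversely, let $\star$ be $(l+1)$-regular at $\x$, and hence on a chart $U\ni\x$. We write points of $U^{l+1}$ as $(y,x_1,\ldots,x_l)$. The formal polydifferential operator
\begin{equation}\label{E:K}
\K_l(f_0\otimes\ldots\otimes f_l):=f_0\cdot(Bf_1\star\ldots\star Bf_l)
\end{equation}
maps $C^\infty(U^{l+1},U)[[\nu]]$ to $C^\infty(U)[[\nu]]$. For compactly supported $f_i$, the integral of (\ref{E:K}) against $\mu$ is $\int Bf_0\star\ldots\star Bf_l\,\mu$. By (\ref{E:dagger}) and the trace property,
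\[
\int\K_l(A_{i,h}^\dagger F)\,\mu=0
\]
for factorizable compactly supported $F$. By density, this holds for all compactly supported $F$. Transposing the identity of Lemma \ref{L:smooth}, we get
\[
\int\K_l\big((p_\kappa-g_\kappa)^\dagger F\big)\,\mu=0 .
\]
Let $\kappa$ label a coordinate of one of $x_1,\ldots,x_l$. Multiplying $F$ by an arbitrary function of $y$ multiplies the integrand by the same function. Hence the integrand vanishes identically. Its vanishing at $y=\x$ is equation (\ref{E:foi}) for the stated pair. The Hessian is nondegenerate by~(\ref{E:hess}).
\end{proof}

\section{The algebra of distributions}\label{S:alg}

In this section and the next, $\star$ is natural and $M$ is symplectic. The space $\Ncal$ is a bimodule over $(\F,\star)$, with $fu:=u\circ R_f$ and $ug:=u\circ L_g$. Explicitly,
\[
\langle fug,h\rangle=\langle u,g\star h\star f\rangle .
\]
A filtered functional on $\Ncal^{(l)}$ is balanced if a factor $f$ can be moved from the right of its $i$-th argument to the left of the next one, for every $i\in\Z/l\Z$.

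\begin{definition}
A filtered bilinear product $\bullet$ on $\Ncal$ is compatible with $\star$ if $\langle\delta\bullet\delta,1\rangle=1$ and
\begin{equation}\label{E:compat}
(fu)\bullet v=f(u\bullet v),\quad (uf)\bullet v=u\bullet(fv),\quad u\bullet(vf)=(u\bullet v)f
\end{equation}
for all $u,v\in\Ncal$ and $f\in\F$.
\end{definition}

We do not assume associativity. The product of \cite{K19} is compatible (see Section \ref{S:pure}).

\begin{definition}\label{D:pol}
The star product $\star$ is polarized at $\x$ if there are $z^1,\ldots,z^m,w^1,\ldots,w^m\in F_1\F$ with linearly independent components of degree one such that $\delta z^k\in\nu\Ncal$ and $w^k\delta\in\nu\Ncal$ for all $k$. It is pure at $\x$ if they can be chosen so that $\delta z^k=w^k\delta=0$.
\end{definition}

A star product with separation of variables is pure, with $w^k=\bar z^k$. To interpret the first condition, set
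\[
s^a(\xi)=\sigma(L_{x^a})(0,\xi),\qquad t^a(\xi)=\sigma(R_{x^a})(0,\xi).
\]
These are the source and target mappings of the formal symplectic groupoid of $\star$ \cite{K05}, restricted to $T^*_\x M$. An element $f=f_0+\nu f_1+\ldots$ acts on $\Ncal/\nu\Ncal=\C[[\xi]]$ from the right as multiplication by $f_0\circ s$, and from the left as multiplication by $f_0\circ t$. So $\star$ is polarized when $s$ and $t$ take values in two transversal formal complex submanifolds of dimension $m$. The groupoids of \cite{K21} have the corresponding real property.

\begin{lemma}\label{L:polreg}
If $\star$ is polarized at $\x$, then it is $l$-regular at $\x$ for every $l$, and the dual star product is polarized at $\x$.
\end{lemma}
\begin{proof}
Let the row vectors $a_k$ and $b_k$ give the linear parts of $z^k$ and $w^k$. By (\ref{E:linear}), $a_kK=0$ and $b_kK^t=0$. Hence $a_k(K-\zeta K^t)=\zeta a_k\Omega$ and $b_k(K-\zeta K^t)=b_k\Omega$, so $\det(K-\zeta K^t)=\zeta^m\det\Omega$. By (\ref{E:dual}), the source and target mappings of $\star'$ are $t(-\xi)$ and $s(-\xi)$, which gives the second statement.
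\end{proof}

For a polarized star product and a multi-index $\gamma=(\alpha,\beta)$ we set
\[
z^{\star\alpha}=(z^1)^{\star\alpha_1}\star\ldots\star(z^m)^{\star\alpha_m},\qquad e_\gamma=z^{\star\alpha}\star w^{\star\beta},
\]
where $w^{\star\beta}$ is defined in the same way as $z^{\star\alpha}$.

\begin{lemma}\label{L:test}
Let $\star$ be polarized at $\x$. Then $\Ncal z^k\subset\nu\Ncal$ and $w^k\Ncal\subset\nu\Ncal$. In suitable complex linear coordinates, $e_\gamma\equiv x^\gamma$ modulo $F_{|\gamma|+1}$. A filtered functional $v$ on $\F$ belongs to $\Ncal$ if and only if $\langle v,e_\gamma\rangle$ is divisible by $\nu^{|\gamma|}$ for every $\gamma$.
\end{lemma}
\begin{proof}
The first statement holds because $\Ncal=\delta\circ\D$ and $\D$ is commutative modulo $\nu$.

Take the linear parts of $z^k$ and $w^k$ as the coordinates $x^k$ and $x^{m+k}$. Then $L_{z^k}\equiv x^k$ and $R_{w^k}\equiv x^{m+k}$ modulo $F_2$. The element $e_\gamma$ is obtained by applying these operators to $1$, which gives the second statement. In particular, the $e_\gamma$ form a topological basis of $\F$ over $\C[[\nu]]$.

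For $u\in\Ncal$, the value $\langle u,e_\gamma\rangle=\langle w^{\star\beta}u\,z^{\star\alpha},1\rangle$ is divisible by $\nu^{|\gamma|}$. We can thus define $\Theta:\Ncal\to\Ncal$ by
\[
\Theta(u)=\sum_\gamma\frac{\langle u,e_\gamma\rangle}{\gamma!\,\nu^{|\gamma|}}\,\delta\circ p^\gamma .
\]
If $u\in F_r$, then $\langle u,e_\gamma-x^\gamma\rangle\in F_{r+|\gamma|+1}$, so $\Theta(u)-u\in F_{r+1}$ by (\ref{E:taylor}). Hence $\Theta$ is bijective. If $v$ satisfies the divisibility condition, it follows that some $u\in\Ncal$ agrees with $v$ on every $e_\gamma$. Then $v=u$.
\end{proof}

\begin{proposition}\label{P:necess}
If $\Ncal$ has a product compatible with $\star$, then $\star$ is polarized at $\x$.
\end{proposition}
\begin{proof}
The functional $u\otimes v\mapsto\langle u\bullet v,1\rangle$ is balanced, by (\ref{E:compat}) and the identity $\langle fu,1\rangle=\langle uf,1\rangle$. By Theorem \ref{T:calabi}, $\star$ is $2$-regular.

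We use $y=s(\xi)-t(\xi)$ as formal coordinates in place of $\xi$. Then $s-t=\mathrm{id}$, and the linear parts of $s$ and $t$ are $P=K\Omega^{-1}$ and $P-1$. Modulo $\nu$, the product is a continuous linear mapping $b:\C[[y_1,y_2]]\to\C[[y]]$ such that $b(1)$ is invertible and
\begin{gather*}
b\big(t(y_1)\phi\big)=t(y)\,b(\phi),\qquad b\big(s(y_2)\phi\big)=s(y)\,b(\phi),\\
b\big((s(y_1)-t(y_2))\phi\big)=0 .
\end{gather*}
By $2$-regularity, $v_1=s(y_1)-t(y_2)$ and $v_2=s(y_2)-t(y_1)$ together are formal coordinates. We have $b(v_1\phi)=0$ and $b(v_2\phi)=y\,b(\phi)$. Hence
\[
b(\phi)=b(1)\,\phi\big(\iota_1(y),\iota_2(y)\big),
\]
where $y_j=\iota_j(y)$ is the solution of $v_1=0$, $v_2=y$. The first two identities for $b$, with $\phi=1$, now give
\[
t\circ\iota_1=t,\qquad s\circ\iota_2=s .
\]
Also $\iota_1+\iota_2=\mathrm{id}$, because $v_1+v_2=y_1+y_2$.

Let $Y$ be the linear part of $\iota_2$. These equalities give $(P-1)Y=0$ and $PY=P$. Thus $Y=P=P^2$. The complementary projectors $P$ and $1-P$ have the same ranks as $K$ and $K^t$, so both have rank $m$. After the same linear change of $x$ and of $y$, we may write $y=(y',y'')$ and $Py=(y',0)$. Split $x=(x',x'')$ and $s=(s',s'')$ accordingly.

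In the coordinates $(a,c)=(s'(y),y'')$ we have $\iota_2(a,c)=(a,\chi(a,c))$, where $\chi$ vanishes to second order. Differentiating $s''=s''\circ\iota_2$, we get
\[
\frac{\p s''}{\p c}=\Big(\frac{\p s''}{\p c}\circ\iota_2\Big)\frac{\p\chi}{\p c}.
\]
If $\p s''/\p c$ were nonzero, the right-hand side would vanish to a higher order than the left-hand side. Hence $s''=h(s')$ for a series $h$ vanishing to second order, and $z=x''-h(x')$ satisfies $z\circ s=0$. The same argument for $t$, $\iota_1$, and $1-P$ gives $w$ with linear part $x'$ and $w\circ t=0$.
\end{proof}

\begin{theorem}\label{T:main}
Let $\star$ be a natural star product on a symplectic manifold $M$, and let $\x\in M$. The space $\Ncal$ has a product $\bullet$ compatible with $\star$ if and only if $\star$ is polarized at $\x$. This product is unique and associative, and $u\mapsto\langle u,1\rangle$ is a trace for it. For all $l\geq1$ and $u_1,\ldots,u_l\in\Ncal$,
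\begin{equation}\label{E:main}
\langle u_1\bullet\ldots\bullet u_l,1\rangle=c_l\,\langle u_1\otimes\ldots\otimes u_l,\exp G^{(l)}\rangle,
\end{equation}
where $G^{(l)}$ is the Calabi function of $\star$ and $c_l=\langle\delta^{\bullet l},1\rangle\in1+\nu\C[[\nu]]$.
\end{theorem}
\noindent{\it Remark.} Adding $\log c_l$ to $G^{(l)}$ turns (\ref{E:main}) into (\ref{E:intro}). We will see that $c_l=1$ for pure star products.
\begin{proof}
Necessity is Proposition \ref{P:necess}. Let $\star$ be polarized. By Lemma \ref{L:polreg}, all the functionals $S_l$ exist. For any compatible product, $\langle u\bullet v,1\rangle$ is balanced and hence equals $S_2(u\otimes v)$. Since $\langle u\bullet v,h\rangle=\langle u\bullet(vh),1\rangle$, we must have
\begin{equation}\label{E:def}
\langle u\bullet v,h\rangle=S_2(u\otimes vh).
\end{equation}
This proves uniqueness.

Now define a filtered functional $u\bullet v$ on $\F$ by (\ref{E:def}). Since $S_2$ is balanced,
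\begin{equation}\label{E:egamma}
\langle u\bullet v,e_\gamma\rangle=S_2\big(w^{\star\beta}u\otimes v\,z^{\star\alpha}\big).
\end{equation}
By Lemma \ref{L:test}, this is divisible by $\nu^{|\gamma|}$, and so $u\bullet v\in\Ncal$. If $u\in F_i$, $v\in F_j$, and $h\in F_r$, then (\ref{E:def}) lies in $F_{i+j+r}$. Hence the product is filtered. Next,
\[
\langle f(u\bullet v),h\rangle=S_2(u\otimes vhf)=S_2(fu\otimes vh)=\langle(fu)\bullet v,h\rangle .
\]
The second identity in (\ref{E:compat}) is the other balance condition for $S_2$, and the third is immediate from (\ref{E:def}). Thus $\bullet$ is compatible with $\star$. The functional $S_2$ is symmetric because $G^{(2)}$ is, which gives the trace property.

The functionals $\langle(u_1\bullet u_2)\bullet u_3,1\rangle$ and $\langle u_1\bullet(u_2\bullet u_3),1\rangle$ on $\Ncal^{(3)}$ are balanced. They agree on $\delta^{\otimes3}$ by the trace property, so they coincide by Theorem \ref{T:calabi}. Replacing $u_3$ by $u_3h$, we obtain associativity.

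Finally, the left-hand side of (\ref{E:main}) is balanced, so it equals $c_lS_l$. We have $\delta\bullet\delta\in\delta+F_1$, whence $\delta^{\bullet l}\in\delta+F_1$ and $c_l\in1+\nu\C[[\nu]]$.
\end{proof}

\section{Pure star products}\label{S:pure}

The construction of \cite{K19} uses an algebra $\calC=(\F^{(2)},\ast)$ and a filtered mapping $\lambda:\calC\to\Ncal$ given by
\[
(f_1\otimes g_1)\ast(f_2\otimes g_2)=(g_1\star f_2)(\x)\,f_1\otimes g_2,\qquad \lambda(f\otimes g)=f\delta g .
\]
Both make sense for every natural star product. By (\ref{E:linear}), the operation $u\mapsto ux^a-x^au$ is composition with $\Omega^{ab}p_b$ up to terms of higher degree. Hence $\lambda$ maps $F_r$ onto $F_r$ for all $r$.

If $\ker\lambda$ is a two-sided ideal, then $\ast$ therefore descends to a filtered product on $\Ncal$, with
\begin{equation}\label{E:rankone}
(f_1\delta g_1)\bullet(f_2\delta g_2)=(g_1\star f_2)(\x)\,f_1\delta g_2 .
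\end{equation}
This formula shows that the product is compatible with $\star$. In the case of separation of variables it is the product of \cite{K19}. Formula (\ref{E:rankone}) says that $\delta$ behaves as a rank one projector, as in the formal Bargmann-Fock representation of \cite{BW}. This explains the word ``pure''.

\begin{theorem}\label{T:pure}
The following conditions at $\x$ are equivalent:
\begin{enumerate}[(i)]
\item $\star$ is pure;
\item $\star$ is polarized and $\delta\bullet\delta=\delta$;
\item $\ker\lambda$ is a two-sided ideal of $\calC$;
\item $\star$ is $2$-regular and $3$-regular, and $G^{(3)}(\x,\x,x)=G^{(2)}(\x,x)$.
\end{enumerate}
If they hold, then $(\Ncal,\bullet)\cong\calC/\ker\lambda$, and $c_l=1$ for all $l$.
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii). By (\ref{E:egamma}), $\delta\bullet\delta$ vanishes on $e_\gamma$ for $\gamma\neq0$ and equals $1$ on $1$. The same is true of $\delta$.

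(ii)$\Rightarrow$(iii). We claim that for every $v\in\Ncal$,
\begin{equation}\label{E:corner}
\delta\bullet v\bullet\delta=\langle\delta\bullet v,1\rangle\,\delta .
\end{equation}
The difference $u$ of the two sides satisfies $\delta\bullet u=u=u\bullet\delta$ and $\langle u,1\rangle=0$. Suppose that $u\in F_r$. Then $uz^k=u\bullet(\delta z^k)$ and $w^ku=(w^k\delta)\bullet u$ lie in $F_{r+2}$. Hence $\langle u,e_\gamma\rangle\in F_{r+1+|\gamma|}$ for all $\gamma$, and so $u\in F_{r+1}$. Thus $u=0$, which proves (\ref{E:corner}). For $v=h\delta$ we get
\[
\delta\bullet(h\delta)=\langle(h\delta)\bullet\delta,1\rangle\,\delta=h(\x)\,\delta .
\]
This gives (\ref{E:rankone}), so $\lambda$ is a homomorphism.

(iii)$\Rightarrow$(i). The product (\ref{E:rankone}) is compatible, so $\star$ is polarized. Write $\delta z^k=\nu u$ with $u=\lambda(F)$. Since $\delta\bullet(\delta z^k)=\delta z^k$, we have
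\[
u=\delta\bullet u=\lambda\big((1\otimes1)\ast F\big)=\delta h,\qquad h=F(\x,\cdot).
\]
Thus $\delta(z^k-\nu h)=0$. We correct $w^k$ in the same way.

(ii)$\Rightarrow$(iv). The identity in (iv) says that
\begin{equation}\label{E:s3s2}
S_3(\delta\otimes\delta\otimes u)=S_2(\delta\otimes u)\quad\mbox{for all }u\in\Ncal .
\end{equation}
Under (ii) we have $c_l=1$, and (\ref{E:s3s2}) follows from (\ref{E:main}).

(iv)$\Rightarrow$(ii). Define $\lambda_2:\F^{(2)}\to\Ncal^{(2)}$ by $\lambda_2(f\otimes g)=f\delta\otimes\delta g$. Every $X\in F_r\Ncal^{(2)}$ can be written as
\[
X=\lambda_2(F)+\sum_aX_a\circ A_{1,x^a},\qquad F\in F_r,\quad X_a\in F_{r-1}.
\]
It suffices to check this on the associated graded spaces modulo $\nu$. There the first term gives all polynomials in $K^t\xi_1$ and $K\xi_2$, and the second gives the ideal generated by $K\xi_1-K^t\xi_2$. These span all polynomials, since $K\xi_1-K^t\xi_2$ and $K\xi_2-K^t\xi_1$ are coordinates by $2$-regularity.

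By (\ref{E:s3s2}) and the balance conditions,
\[
S_3(f\delta\otimes\delta g\otimes u)=S_3(\delta\otimes\delta\otimes guf)=S_2(\delta\otimes guf)=S_2(f\delta g\otimes u).
\]
Hence $S_3(X\otimes u)=S_2(\lambda(F)\otimes u)$. By Lemma \ref{L:nondeg}, there is a unique filtered product on $\Ncal$ with
\[
S_2\big((u_1\bullet u_2)\otimes u\big)=S_3(u_1\otimes u_2\otimes u).
\]
The three balance conditions for $S_3$ give the three identities (\ref{E:compat}), and (\ref{E:s3s2}) gives $\delta\bullet\delta=\delta$. By Proposition \ref{P:necess}, $\star$ is polarized.
\end{proof}

{\it Example.} Let $\star$ be the star product on $\C$ with $L_z=z$, $L_{\bar z}=\bar z+\nu\p_z$, and $R_{\bar z}=\bar z$, and let $\x=0$. Consider $f\star_Tg=T(T^{-1}f\star T^{-1}g)$. For both operators $T$ below, conjugation by $T$ preserves natural operators, so $\star_T$ is natural. It has the same tensor $K$ as $\star$, and thus has all Calabi functions.

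For $T=\exp(\nu^2\p_z\p_{\bar z}^2)$ we get $s(\xi,\eta)=(\eta^2,\xi+2\xi\eta)$. Its Jacobian is not identically zero, so $\star_T$ is not polarized. Thus the condition $\mathrm{rank}\,K=m$ does not guarantee an algebra of distributions.

The operator $T=\exp(\nu^2\p_z\p_{\bar z})$ is itself natural, so $s$ and $t$ are unchanged and $\star_T$ is polarized. The function $f=z^1$ of Definition \ref{D:pol} must have $\p_zf(0)\neq0$, and then $(f\star_T\bar z)(0)=\nu^2\p_zf(0)\neq0$. Thus $\star_T$ is not pure. It has an algebra of distributions, but $\lambda$ is not a homomorphism onto it.

\medskip

For a pure star product the Calabi functions are global and have the shape (\ref{E:calabi}).

\begin{theorem}\label{T:global}
Let $\star$ be pure at every point of $M$. Then its $l$-point Calabi functions are the jets of a single element $G^{(l)}$ of $\nu^{-1}C^\infty(M^l,M)[[\nu]]$. At any point $\x$,
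\begin{equation}\label{E:shape}
G^{(l)}=\sum_{i\in\Z/l\Z}\big(\Psi(x_i,x_{i+1})-\Psi(x_i,x_i)\big),\quad \Psi(x,x'):=G^{(3)}(\x,x,x').
\end{equation}
\end{theorem}
\begin{proof}
Fix a chart $U\ni\x$ and a function $h$ on $U$. Using Lemma \ref{L:smooth} with $l=2$, substitute $p_\kappa+g_\kappa$ for $p_\kappa$ in $L_h^{[2]}$ and apply the result to $1$. The series converges because $g_\kappa$ vanishes on the diagonal modulo $\nu$. We get an element $E$ of $C^\infty(U^2,U)[[\nu]]$ whose jet at each diagonal point is $e^{-G^{(2)}}L^{[2]}_he^{G^{(2)}}$. By (\ref{E:def}) and purity at $x$, we have $E(x,x)=h(x)$ for all $x\in U$.

Put $u=\delta\circ p_a$ and $\vartheta=\langle u\bullet\delta,1\rangle$. By (\ref{E:main}), $\vartheta$ is the value of $\nu\,\p G^{(l)}/\p x_i^a$ at $(\x,\ldots,\x)$ for every $l\geq2$ and every $i$. Apply $u\otimes\delta+\delta\otimes u$ to the equality $L_h^{[2]}e^{G^{(2)}}=Ee^{G^{(2)}}$. Since $h$ is arbitrary, we get
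\[
u\bullet\delta+\delta\bullet u=u+2\vartheta\,\delta .
\]
Multiplying by $\delta$ and taking the trace gives $2\vartheta=3\vartheta$, so $\vartheta=0$.

Thus, for every $l$, the closed form $\nu^{-1}\sum g_\kappa\,dx^\kappa$ vanishes at the points of the diagonal. By the relative Poincar\'e lemma it has a unique primitive vanishing on the diagonal. The jets of this primitive are the Calabi functions, so the primitives on different charts agree.

We now omit the superscript of $G$. By (\ref{E:corner}),
\[
\langle\delta\bullet v\bullet\delta\bullet v',1\rangle=\langle\delta\bullet v,1\rangle\langle\delta\bullet v',1\rangle .
\]
Together with (\ref{E:main}) and $\delta\bullet\delta=\delta$, this gives
\[
G(x,\mathbf a,x,\mathbf b)=G(x,\mathbf a)+G(x,\mathbf b)
\]
for any lists of variables $\mathbf a,\mathbf b$, possibly empty. The identity holds for each fixed $x$, so it holds for jets along the diagonal. Using cyclic invariance, split $G(y,x_1,\ldots,x_i,y,x_i,x_{i+1})$ once at $y$ and once at $x_i$. Comparing the results, we get
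\[
G(y,x_1,\ldots,x_{i+1})-G(y,x_1,\ldots,x_i)=G(y,x_i,x_{i+1})-G(y,x_i).
\]
Sum over $1\leq i\leq l$, with $x_{l+1}=x_1$. The left-hand side becomes
\[
G(y,x_1,\ldots,x_l,x_1)-G(y,x_1)=G(x_1,\ldots,x_l).
\]
Since $G(y,x_i)=G(y,x_i,x_i)$, setting $y=\x$ gives (\ref{E:shape}).
\end{proof}

To construct pure star products we use Fedosov's method with Wick ordering in the fibers. On almost K\"ahler manifolds this idea is due to Karabegov and Schlichenmaier \cite{KS2}.

\begin{proposition}
Every star product on a symplectic manifold is equivalent to a natural star product which is pure at every point.
\end{proposition}
\begin{proof}
Every star product is equivalent to one given by Fedosov's construction \cite{F}, with a suitable central curvature \cite{BCG}. Its algebra consists of the flat sections $\tau=\sum\nu^k\tau_{k\alpha}(x)y^\alpha$ of the Weyl bundle. In a local symplectic frame $\{v_a\}$, flatness means that
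\begin{equation}\label{E:fedosov}
\frac{\p\tau}{\p y^a}=v_a\tau+\nu^{-1}[\Gamma_a,\tau],
\end{equation}
where $\Gamma_a$ has degree at least $2$ and $\deg y=1$. A flat section is identified with its value at $y=0$.

Choose a compatible almost complex structure, and use unitary frames with complex fiber coordinates $\zeta^k,\bar\zeta^k$. Pass to the ordering in the fibers for which left multiplication by $\zeta^k$ and right multiplication by $\bar\zeta^k$ are pointwise. This is done by a fiberwise operator $\exp(c\nu\sum\p_{\zeta^k}\p_{\bar\zeta^k})$ with constant $c$, which preserves the form of (\ref{E:fedosov}). The new value $f=\tau|_{y=0}$ is obtained from the old one by a formal differential operator $1+O(\nu)$. Identifying $\tau$ with $f$ thus gives an equivalent star product $\star$.

Multiply (\ref{E:fedosov}) by $y^a$ and sum over $a$. This determines $\tau$ from $f$ by recursion on the degree. Give $\nu^ky^\alpha$ the weight $k+|\alpha|$. The operator $y^av_a$ raises the weight by one and differentiates once. The operator $\nu^{-1}y^a\ad\Gamma_a$ does not differentiate in $x$ and does not lower the weight. Indeed, $j$ contractions lower the total weight by $j$, and they require a term of $\Gamma_a$ of weight at least $j$. Hence, for $f$ independent of $\nu$, the coefficient $\tau_{k\alpha}$ is a differential operator in $f$ of order at most $k+|\alpha|$. It contributes to $C_r$ only when $r\geq k+|\alpha|$. So $\star$ is natural.

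The same bound shows that $f\mapsto\tau(\x)$ is a filtered homomorphism from $(\F,\star)$ to the fiber at $\x$. It is bijective in degree one, and hence maps $F_1$ onto $F_1$. Preimages $z^k$ and $w^k$ of $\zeta^k$ and $\bar\zeta^k$ satisfy $(z^k\star h)(\x)=(h\star w^k)(\x)=0$ for all $h$.
\end{proof}

\section{Berezin-Toeplitz quantization of a symplectic manifold}\label{S:bt}

Let $(M,\omega)$ be a compact symplectic manifold with a compatible almost complex structure $J$, not necessarily integrable, and the metric $\omega(\cdot,J\cdot)$. Let $L$ be a Hermitian line bundle with a Hermitian connection of curvature $-2\pi i\omega$. The renormalized Bochner Laplacian on $L^k$, introduced in \cite{GU}, is $\Delta_k=\nabla^*\nabla-2\pi mk$. Its spectrum lies in $[-C,C]\cup[4\pi k-C,\infty)$ for a constant $C$ (see \cite{MM}). Let $\Pi_k$ be the spectral projector for $[-C,C]$, and let $T_f=\Pi_kf\Pi_k$. We regard integral kernels as densities in the second variable, and write $\nu$ for $1/k$ in asymptotic expansions.

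Near a point $\x$ we use normal coordinates and trivialize $L$ by radial parallel transport. Set
\[
q(x,y)=-\tfrac\pi2|x-y|^2-\pi i\,\omega_\x(x,y).
\]
We will use three known results.
\begin{enumerate}[(a)]
\item (\cite{MM}, \cite[Theorem 1]{Ko}.) The kernel $\Pi_k(x,y)$ is $O(k^{-\infty})$ outside any neighborhood of the diagonal. There are polynomials $b_r$ of the parity of $r$, smooth in $\x$, with $b_0=1$, and with the following property. For every $N$ there are $C,c>0$ such that, for $x,y$ in a fixed small ball, $X=\sqrt k\,x$, and $Y=\sqrt k\,y$,
\begin{multline*}
\Big|k^{-m}\Pi_k(x,y)-e^{q(X,Y)}\sum_{r<N}k^{-r/2}b_r(X,Y)\Big|\\
\leq Ck^{-N/2}(1+|X|+|Y|)^Ce^{-c|X-Y|}+O(k^{-\infty}),
\end{multline*}
uniformly in $\x$.
\item (\cite[Section 1]{MM}.) Let $H\in F_2\D$ be the jet of $\nu^2\Delta_k$ at $\x$. The substitution $x=\sqrt\nu X$ turns $\nu^{-1}H$ into a series $\Lcal=\sum_{r\geq0}\nu^{r/2}\Lcal_r$. The operator $\Lcal_0$ has spectrum $4\pi\Z_{\geq0}$, and the projector $\Pcal$ onto its null space has integral kernel $e^q$. The function $b_re^q$ is the kernel of the coefficient of $\nu^{r/2}$ in
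\[
\frac1{2\pi i}\oint_{|\zeta|=1}(\zeta-\Lcal)^{-1}d\zeta,
\]
where the resolvent is expanded as a formal series of operators on the Schwartz space.
\item (\cite{ILMM}; see also \cite{Ko}.) There is a star product $\star'$ on $M$ such that $T_fT_g\sim T_{f\star'g}$ as an asymptotic expansion in the operator norm.
\end{enumerate}
In the references for (a) and (b) the operators are conjugated by the square root of the Riemannian density. We have undone this conjugation.

For $A=\Pi_kA\Pi_k$, the covariant symbol $\cov A(x)=A(x,x)/\Pi_k(x,x)$ is bounded by $\|A\|$. Applying (a) with center $x$, we get uniform expansions
\[
k^{-m}\Pi_k(x,x)\sim\mu,\qquad \cov T_f\sim Bf .
\]
Here $\mu$ is a formal density with positive leading term, and $B=1+\nu B_1+\ldots$ is a formal differential operator with $B1=1$. The half-integer powers of $\nu$ cancel by parity. As in \cite{K19}, $\star'$ is the {\it Berezin-Toeplitz star product}, and the {\it Berezin star product} $\star$ is defined by $Bf\star Bg=B(f\star'g)$. By (c),
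\begin{equation}\label{E:cov}
\cov(T_{f_1}\cdots T_{f_l})\sim Bf_1\star\ldots\star Bf_l
\end{equation}
uniformly on $M$. Computing $\tr(T_fT_g)=\tr(fT_g)$ in two ways gives
\[
\int Bf\star Bg\ \mu=\int f\,Bg\ \mu,
\]
and this expression is symmetric in $f$ and $g$. So $\mu$ is a trace density of $\star$, the operator $B$ is that of (\ref{E:B}), and $\star'$ is dual to $\star$.

We first show that the series in (a) is the exponential of a phase. For the projectors of Boutet de Monvel and Guillemin a complex phase is part of the construction (see \cite{SZ}). Here we obtain it from a formal Birkhoff normal form, a standard tool for magnetic Laplacians (see, e.g., \cite{RV}). Let $\E$ be the ring of series $\sum_{r\geq0}f_r$, where $f_r\in\C[x,y,\nu,\nu^{-1}]$ is homogeneous of degree $r$. The algebra $\D^{(2)}$ acts on $e^{q/\nu}\E$.

\begin{lemma}\label{L:psi}
There is a phase $\psi(x,y)$, with $\nu\psi\equiv q$ modulo $F_3$, such that
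\[
e^{q/\nu}\sum_{r\geq0}\nu^{r/2}b_r(x/\sqrt\nu,y/\sqrt\nu)=e^{\psi}\quad\mbox{in } e^{q/\nu}\E .
\]
\end{lemma}
\begin{proof}
The component of $H$ of degree two is $H_2=-\sum D_a^2-2\pi m\nu$, where $D_a=p_a-\pi i\,\omega_\x(x,\p_a)$. We have $[D_a,D_b]=-2\pi i\nu\,\omega_{ab}(\x)$. The derivation $\nu^{-1}\ad H_2$ of $\D$ preserves degrees. It acts on the span of the $D_a$ as a multiple of $J$. It vanishes on the complementary space of elements of degree one which commute with all $D_a$. Hence it is diagonalizable in degree one, and therefore in every degree.

Each homogeneous component of $\D$ is thus the sum of the kernel and the image of this derivation. We can successively choose homogeneous $X_r\in\D$ of degree $r\geq3$ so that $W=e^{X_3/\nu}e^{X_4/\nu}\cdots$ satisfies
\[
W^{-1}HW=H_2+Z,\qquad Z\in F_3\D,\quad [H_2,Z]=0 .
\]
After the substitution $x=\sqrt\nu X$, the operator $W$ is a power series in $\sqrt\nu$ of differential operators with polynomial coefficients, and
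\[
(\zeta-\Lcal)^{-1}=W\sum_{j\geq0}(Z/\nu)^j(\zeta-\Lcal_0)^{-j-1}\,W^{-1}.
\]
The terms with $j\geq1$ are derivatives in $\zeta$, so the integral in (b) equals $W\Pcal W^{-1}$. The series in the lemma is therefore $Ve^{q/\nu}$, where $V$ is $W$ acting on $x$ times the transpose of $W^{-1}$ acting on $y$.

The operator $V$ is a convergent product of exponentials $e^{X/\nu}$ with $X\in F_3\D^{(2)}$. For such $X$, the derivation $\nu^{-1}\ad X$ preserves $\D^{(2)}$ and raises the degree. Hence the operators $V(p_\kappa-\p_\kappa q)V^{-1}$ lie in $\D^{(2)}$ and equal $p_\kappa-\p_\kappa q$ modulo $F_2$. They commute with each other and annihilate $Ve^{q/\nu}$. By Lemma \ref{L:wkb}, they generate $I_\psi$ for a phase $\psi$, and $\nu\psi\equiv q$ modulo $F_3$. All derivatives of $e^{-\psi}Ve^{q/\nu}\in\E$ then vanish. So this element is a constant in $1+\nu\C[[\nu]]$, and we add its logarithm to~$\psi$.
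\end{proof}

\begin{theorem}\label{T:bt}
The Berezin star product $\star$ and the Berezin-Toeplitz star product $\star'$ are natural. At every point of $M$, the product $\star$ is pure and $\star'$ is polarized. Hence each of them has Calabi functions for all $l$ and an algebra of distributions satisfying (\ref{E:main}). For the Berezin star product, $c_l=1$ and
\begin{equation}\label{E:bergman}
G^{(l)}=\sum_{i\in\Z/l\Z}\big(\psi(x_i,x_{i+1})-\psi(x_i,x_i)\big).
\end{equation}
\end{theorem}
\begin{proof}
Fix $\x$ and set
\[
\varphi=\psi(y,x_1)+\psi(x_1,x_2)+\ldots+\psi(x_l,y).
\]
The quadratic part of $\varphi_{-1}$ is the same sum with $q$ in place of $\psi$. It depends only on the differences $x_i-y$, and its real part is negative definite in these variables.

Write the kernel of $T_{f_1}\cdots T_{f_l}$ at $(y,y)$ as an integral over $x_1,\ldots,x_l$. Put $y=Y/\sqrt k$ with $Y$ fixed, and $x_i=X_i/\sqrt k$. The remainders in (a) and the Taylor remainders of the $f_i$ give integrable errors in the $X_i$, so we may integrate the expansion term by term. We compare the result with the Taylor expansion of (\ref{E:cov}) at $\x$. By Lemma \ref{L:psi}, the jet of $\mu$ is $e^{\psi(y,y)}dy$, and the operator (\ref{E:K}) is given on jets by
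\[
e^{\psi(y,y)}\,\K_l(F)(y)=\nu^{-ml}\int e^{\varphi}F\,dx_1\cdots dx_l .
\]
The right-hand side stands for a series of convergent Gaussian integrals in the $X_i$. The formula extends by continuity from factorizable $F$ to all $F\in\F^{(l+1)}$. Integration by parts gives
\begin{equation}\label{E:parts}
\K_l(E_\kappa F)=0,\qquad E_\kappa:=p_\kappa+\nu\p_\kappa\varphi,
\end{equation}
where $\kappa$ labels any coordinate of $x_1,\ldots,x_l$.

To prove naturality, take $l=2$ and work in the algebra of natural operators in $(y,x_1,x_2)$ which contain no derivatives in $y$. Its symbols are power series in $(y,x_1,x_2,\xi_1,\xi_2)$. The symbols $\sigma(E_\kappa)$ together with $\xi_1,x_2,\xi_2$ are formal coordinates. Indeed, suppose that their linear parts vanish on a vector. Then $\xi_1=\xi_2=0$, and $x_1=x_2=y$ by the nondegeneracy noted above. As $x_2=0$, the vector is zero. By successive approximation, any $f\in\F$ can therefore be written as an operator in the form
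\[
f(x_1)=\sum_\kappa E_\kappa C_\kappa+\sum_aC'_a\,p_a^{[1]}+N^{[2]},
\]
where $C_\kappa$ and $C'_a$ lie in this algebra, $p_a^{[1]}$ acts on $x_1$, and $N\in\D$ acts on $x_2$. Apply this identity to $g(x_2)$ and then apply $\K_2$. By (\ref{E:parts}),
\[
Bf\star Bg=B(Ng),
\]
that is, $f\star'g=Ng$. So the jet of $L'_f$ at any point is natural. Exchanging the roles of $x_1$ and $x_2$ gives the same for $R'_f$. Hence $\star'$ is natural, and so is $\star$ by (\ref{E:dual}).

Denote the right-hand side of (\ref{E:bergman}) by $\hat G^{(l)}$. At $y=\x$, equation (\ref{E:parts}) says that $(Bf_1\star\ldots\star Bf_l)(\x)$ is a FOI associated with $(\hat G^{(l+1)}(\x,\cdot),\mu^{\otimes l})$. By Theorem \ref{T:foi}, $\star$ is $(l+1)$-regular, and the same FOI is associated with $(G^{(l+1)}(\x,\cdot),\mu^{\otimes l})$. Both phases vanish at $(\x,\ldots,\x)$, so
\[
G^{(l+1)}(\x,\cdot)=\hat G^{(l+1)}(\x,\cdot)\quad\mbox{for all } l\geq1 .
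\]
By inspection, $\hat G^{(3)}(\x,\x,x)=\hat G^{(2)}(\x,x)$. Thus $\star$ is pure at $\x$ by Theorem \ref{T:pure}, and $\star'$ is polarized at $\x$ by Lemma \ref{L:polreg}. Since $\x$ is arbitrary, Theorem \ref{T:global} applies. Substituting $\Psi=\hat G^{(3)}(\x,\cdot,\cdot)$ in (\ref{E:shape}), we see that the terms containing $\x$ cancel, and we obtain (\ref{E:bergman}).
\end{proof}

\noindent{\it Remark.} There are other choices of the projectors $\Pi_k$ on a symplectic manifold (see \cite{G}, \cite{Ch}), which we do not treat here. The proof of Theorem \ref{T:bt} uses the Bochner Laplacian only through (a), (c), and Lemma \ref{L:psi}.

\medskip

By (\ref{E:main}) and (\ref{E:bergman}), the algebra $(\Ncal,\bullet)$ of the Berezin star product determines the full expansion at $\x$ of the normalized cyclic products $\prod_i\Pi_k(x_i,x_{i+1})/\Pi_k(x_i,x_i)$, whether or not $J$ is integrable.

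\end{document}
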